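\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{An elementary proof of the Kusuoka-Stroock gradient bounds for the filtering equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan, Litterer and Lyons showed that the solution of the Zakai equation obeys, path by path, the same small time gradient bounds as the semigroup of the signal. We give a short proof of their theorem under the UFG condition, for any number of derivatives on either side and in every $L^p$. The proof uses no perturbation series, rough paths or Malliavin calculus. Nor does it assume the classical bounds of Kusuoka and Stroock, which come out as a special case. The constant depends on the observation only through its supremum norm, and the sensor function need not have compact support.
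\end{abstract}

\section{Introduction}

A degenerate diffusion smooths functions in some directions only, and at a rate that depends on the direction. These rates were determined by Kusuoka and Stroock \cite{KS,Ku}. Write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives, and $C_0^\infty$ for those of compact support. Given $C_b^\infty$ vector fields $V_0,\dots,V_{d_1}$ on $\R^N$ and a $d_1$-dimensional Brownian motion $B$, consider
\[
dX^x_t=V_0(X^x_t)\,dt+\sum_i V_i(X^x_t)\circ dB^i_t,\qquad X_0^x=x.
\]
Here and below, sums over $i$ run from $1$ to $d_1$. The generator is $A=V_0+\frac12\sum_iV_i^2$ and the heat semigroup is $P_t\varphi(x)=\E[\varphi(X_t^x)]$. Under the UFG condition, recalled in Section \ref{sec:main}, one has
\begin{equation}\label{KSbound}
\|W_1\cdots W_jP_t(W_{j+1}\cdots W_m\varphi)\|_p\le Ct^{-l/2}\|\varphi\|_p,\qquad t\in(0,1],
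\end{equation}
where the $W$'s are iterated brackets of the vector fields, other than $V_0$ itself, and $l$ is their total degree.

Now let $Y$ be a $d_2$-dimensional Brownian motion independent of $X$, with filtration $\mathcal Y_t$, and let $h\in C_b^\infty(\R^N;\R^{d_2})$. The randomly perturbed semigroup is
\begin{equation}\label{rho}
\rho^Y_t\varphi(x)=\E[\varphi(X_t^x)Z_t^x\mid\mathcal Y_t],\qquad
Z_t^x=\exp\Big(\int_0^th(X_s^x)\cdot dY_s-\frac12\int_0^t|h(X_s^x)|^2ds\Big).
\end{equation}
It solves the Zakai equation $d\rho_t\varphi=\rho_t(A\varphi)\,dt+\rho_t(h\varphi)\cdot dY_t$ of nonlinear filtering. The main theorem of Crisan, Litterer and Lyons \cite{CLL} says that (\ref{KSbound}) remains true for $\rho_t^Y$, with an almost surely finite random constant. Their proof expands $\rho^Y_t$ in multiple stochastic integrals, as in Ocone \cite{O}, and rewrites each of them pathwise. It then estimates the terms with Kusuoka's Malliavin calculus and sums the series by an operator valued version of the extension theorem for rough paths.

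The proof given here has three parts. We first fix the observation path and rescale $[0,t]$ to $[0,1]$. This produces the sharp power of $t$ at the outset, so every later estimate may be crude. Next we allow systems of equations coupled through their lower order terms. This class is stable under differentiation, so it is enough to estimate one derivative. Finally, over a step of length $\tau$ any such system differs from the heat semigroup by $O(\sqrt\tau)$. For the vector $Du$ of first derivatives of a solution this gives
\begin{equation}\label{idea}
\|Du_r\|_\infty\le C\tau^{-k}\|u_{r+\tau}\|_\infty+C\sqrt\tau\,\|Du_{r+\tau}\|_\infty ,
\end{equation}
and the last term can be absorbed on the left. Since (\ref{idea}) tolerates such a term, we need only a weak substitute for (\ref{KSbound}), and we prove it directly from two energy estimates. The only results taken from elsewhere are It\^o calculus, the smooth dependence of stochastic differential equations on their starting point, and Riesz-Thorin interpolation.

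The individual devices have a history. The pathwise form of the filter is due to Clark \cite{C} and Davis \cite{Da}; see also \cite{CC}. Feynman-Kac formulae for systems go back at least to Stroock \cite{St}. Absorption in a weighted supremum is the usual way to prove interior Schauder estimates \cite[Chapter 6]{GT}, and gradient bounds with a small multiple of the gradient on the right appear in the asymptotic strong Feller theory of Hairer and Mattingly \cite{HM}. Our energy estimates are instances of the semigroup interpolation of Bakry and \'Emery \cite{BE}. That method was applied to H\"ormander type generators in \cite{DKZ}, and under the UFG condition by Crisan and Ottobre \cite{CO}, whose commutator computation is the closest to ours. They use it for long time decay and quote (\ref{KSbound}) for short times. Our induction on brackets follows the pattern of Kohn's proof of H\"ormander's theorem \cite{Ko}, and Lemma \ref{lem:step} plays the part of Norris's lemma \cite{N}. We are not aware of an earlier derivation of (\ref{KSbound}) along these lines. For other perturbations of degenerate equations see Crisan and Delarue \cite{CD} and Krylov \cite{KrH}, and for a maximum principle approach to drifts of cascade type see Porretta and Redaelli \cite{PR}.

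Section \ref{sec:filter} recalls the pathwise form of the filter, and Section \ref{sec:main} states the theorem. In Section \ref{sec:proof} we deduce it from one estimate for the heat semigroup, Proposition \ref{prop:heat}, which is proved in Section \ref{sec:heat}. The appendix verifies the standard properties of the Feynman-Kac formula that we use.

\section{The filtering problem in pathwise form}\label{sec:filter}

In filtering one observes $\int_0^th(X_s)\,ds$ in the presence of independent Brownian noise, and asks for the conditional law $\pi_t$ of the signal $X_t$. After a change of measure the observation becomes the Brownian motion $Y$, and the Kallianpur-Striebel formula gives $\pi_t\varphi=\rho^Y_t\varphi/\rho^Y_t1$; see \cite{BC}.

Formula (\ref{rho}) defines $\rho_t^Y\varphi(x)$ only up to a null set depending on $(t,x,\varphi)$, so we must choose a version before differentiating in $x$. For a continuous path $y:[0,1]\to\R^{d_2}$ put $\rho_t^y\varphi(x)=\E[\varphi(X_t^x)e^{\Xi_t^x(y)}]$, where
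\begin{equation}\label{robust}
\Xi_t^x(y)=y_t\cdot h(X_t^x)-\sum_i\int_0^ty_s\cdot V_ih(X_s^x)\,dB^i_s-\int_0^t\big(y_s\cdot Ah+\tfrac12|h|^2\big)(X_s^x)\,ds .
\end{equation}

\begin{lemma}[Clark]\label{lem:robust}
For bounded measurable $\varphi$, the value of $\rho^y_t\varphi(x)$ at $y=Y(\omega)$ is a version of (\ref{rho}).
\end{lemma}

\begin{proof}
Only the joint law of $(X,Y)$ matters in (\ref{rho}), so we may take $Y$ independent of $B$. Then $Y$ and $h(X^x)$ have zero covariation, and It\^o's product rule shows that $\log Z_t^x$ is given by (\ref{robust}) with $Y$ in place of $y$. The stochastic integrals are limits in probability of Riemann sums, both for $Y$ and for each fixed $y$. By independence, the conditional law of $(X_t^x,\log Z_t^x)$ given $\mathcal Y_t$ is therefore the law of $(X_t^x,\Xi_t^x(y))$ at $y=Y$.
\end{proof}

For $\varphi\in C_b^\infty$ this version is continuous in $(t,x)$, which determines it up to indistinguishability. We use it from now on.

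\section{The main theorem}\label{sec:main}

We follow the notation of \cite{Ku,CLL}. A multi-index $\alpha$ is a finite sequence in $\{0,\dots,d_1\}$, and $\ast$ denotes concatenation. The degree $\|\alpha\|$ is the length of $\alpha$ plus the number of its zero entries. Let $\cA_1$ be the set of multi-indices other than $\emptyset$ and $(0)$, and let $\cA_1(\ell)=\{\alpha\in\cA_1:\|\alpha\|\le\ell\}$. Put
\[
V_{[\emptyset]}=\Id,\qquad V_{[i]}=V_i,\qquad V_{[\alpha\ast i]}=[V_{[\alpha]},V_i]\quad(\alpha\neq\emptyset,\ 0\le i\le d_1).
\]

\begin{definition}
The UFG condition holds, with integer $\ell\ge1$, if every $V_{[\alpha]}$ with $\alpha\in\cA_1$ can be written as $\sum_{\beta\in\cA_1(\ell)}a_{\alpha,\beta}V_{[\beta]}$ with $a_{\alpha,\beta}\in C_b^\infty(\R^N)$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume the UFG condition and let $h\in C_b^\infty(\R^N;\R^{d_2})$. Let $m\ge j\ge0$ and $\alpha_1,\dots,\alpha_m\in\cA_1(\ell)$. For each $K>0$ there is a constant $C_K$ such that
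\begin{equation}\label{main}
\big\|V_{[\alpha_1]}\cdots V_{[\alpha_j]}\,\rho_t^y\big(V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]}\varphi\big)\big\|_p
\le C_K\,t^{-(\|\alpha_1\|+\dots+\|\alpha_m\|)/2}\|\varphi\|_p
\end{equation}
for all $t\in(0,1]$ and all continuous $y$ with $\sup_{[0,1]}|y|\le K$. Here either $\varphi\in C_b^\infty(\R^N)$ and $p=\infty$, or $\varphi\in C_0^\infty(\R^N)$ and $p\in[1,\infty]$.

In particular $\rho_t^{Y(\omega)}$ satisfies these bounds with the almost surely finite random variable $C(\omega)=C_{K(\omega)}$, where $K(\omega)$ is the least integer exceeding $\sup_{[0,1]}|Y(\omega)|$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CLL}. There $h$ has compact support when $p<\infty$, and the constant depends on the H\"older control of $Y$ as a rough path. The case $h=0$ is (\ref{KSbound}).
\end{remark}

As in \cite{CLL}, the bounds pass to the normalised filter.

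\begin{corollary}
Theorem \ref{thm:main} also holds for $\pi_t^y\varphi=\rho_t^y\varphi/\rho_t^y1$.
\end{corollary}

\begin{proof}
By Jensen's inequality $\rho_t^y1(x)\ge\exp\E[\Xi_t^x(y)]\ge e^{-C(1+K)}$. Expand the derivatives of the quotient. In each term apply (\ref{main}) to the factor containing $\varphi$, and apply it with $p=\infty$ to the derivatives of $\rho_t^y1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Rescaling and three preliminary results}

Fix $K$. From now on $t\in(0,1]$ and the path $y$, with $\sup|y|\le K$, are parameters that we mostly suppress. Constants $C$ may change from line to line. \emph{They never depend on $t$ or $y$, on the time and space variables, or on the function being estimated.}

A scalar, vector or matrix valued function of time and space is \emph{regular} if it and all its space derivatives are bounded and jointly continuous. A \emph{coefficient} is a regular function on $[0,1]\times\R^N$ for which each of these bounds is uniform in $(t,y)$.

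The process $s\mapsto X_{ts}$ has vector fields, generator and semigroup
\[
U_0=tV_0,\quad U_i=\sqrt t\,V_i\ \ (i\ge1),\qquad G=U_0+\frac12\sum_iU_i^2,\qquad Q_s=P_{ts}.
\]
Its brackets are $U_{[\alpha]}=t^{\|\alpha\|/2}V_{[\alpha]}$. Let $I=\cA_1(\ell)\cup\{\emptyset\}$. We use the UFG condition only through the relations
\begin{equation}\label{ufg}
[U_{[\alpha]},U_i]=\sum_{\beta\in I}g_{\alpha,i}^\beta U_{[\beta]},\qquad\alpha\in I,\ 0\le i\le d_1,
\end{equation}
in which the $g_{\alpha,i}^\beta$ are coefficients. They are trivial if $\alpha=\emptyset$ or $\|\alpha\ast i\|\le\ell$. Otherwise take $g^\emptyset_{\alpha,i}=0$ and $g_{\alpha,i}^\beta=t^{(\|\alpha\ast i\|-\|\beta\|)/2}a_{\alpha\ast i,\beta}$ for $\beta\ne\emptyset$, and note that the exponent is positive.

A \emph{system} is an operator on $\R^n$-valued functions, for some $n$, of the form
\[
L_s=G+\sum_ib_i(s,\cdot)\,U_i+c(s,\cdot),\qquad s\in[0,1],
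\]
where $b_i$ and $c$ are $n\times n$ matrix coefficients. Vector fields and $Q_s$ act componentwise. The \emph{propagator} of $L$ is
\[
S_{r,s}f(x)=\E[M_sf(\xi_s)],\qquad 0\le r\le s\le1,\quad f\in C_b^\infty(\R^N;\R^n),
\]
where $\xi_r=x$, $M_r=\Id$ and
\begin{align*}
d\xi_s&=U_0(\xi_s)\,ds+\sum_iU_i(\xi_s)\circ dB_s^i,\\
dM_s&=M_s\Big(c(s,\xi_s)\,ds+\sum_ib_i(s,\xi_s)\,dB_s^i\Big).
\end{align*}
When $n=1$ the process $M$ is a stochastic exponential. So (\ref{robust}) and Brownian scaling give
\begin{equation}\label{rhoS}
\rho_t^y\varphi=S_{0,1}\big(e^{y_t\cdot h}\varphi\big)
\end{equation}
for the scalar system with
\[
b_i(s,\cdot)=-y_{ts}\cdot U_ih,\qquad c(s,\cdot)=\frac12\sum_ib_i(s,\cdot)^2-y_{ts}\cdot Gh-\frac t2|h|^2 .
\]

The first result we need is standard and is checked in the appendix.

\begin{lemma}\label{lem:FK}
Let $L$ be a system and $f\in C_b^\infty(\R^N;\R^n)$.
\begin{enumerate}
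\item[(i)] The function $u_r=S_{r,s}f$, $r\in[0,s]$, is the unique regular solution of $\partial_ru+L_ru=0$ with $u_s=f$. Moreover $S_{r,s}=S_{r,q}S_{q,s}$ for $r\le q\le s$.
\item[(ii)] $\|S_{r,s}f-Q_{s-r}f\|_\infty\le C\sqrt{s-r}\,\|f\|_\infty$. In particular $\|S_{r,s}f\|_\infty\le C\|f\|_\infty$.
\item[(iii)] If $f$ has compact support, then $u_r$ and its space derivatives decay faster than any power of $|x|$, uniformly in $r$.
\end{enumerate}
\end{lemma}

The second says that derivatives can be moved through a propagator in either direction, at the price of enlarging the system. For an $\R^n$-valued function $f$, and a family $F=(F_\alpha)_{\alpha\in I}$ of such functions, put
\[
Df=(U_{[\alpha]}f)_{\alpha\in I},\qquad D^{\top}F=\sum_{\alpha\in I}U_{[\alpha]}F_\alpha .
\]

\begin{lemma}\label{lem:comm}
For every system $L$ there are systems $L'$ and $L''$ with $DL=L'D$ and $LD^\top=D^\top L''$. Their propagators satisfy
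\begin{equation}\label{intertwine}
DS_{r,s}=S'_{r,s}D,\qquad S_{r,s}D^\top=D^\top S''_{r,s}.
\end{equation}
\end{lemma}

\begin{proof}
For $W=U_{[\alpha]}$ with $\alpha\in\cA_1(\ell)$ we have
\begin{align}
[W,G]&=[W,U_0]+\frac12\sum_i\big([W,U_i]U_i+U_i[W,U_i]\big),\label{WG}\\
[W,L]&=[W,G]+\sum_i\big((Wb_i)U_i+b_i[W,U_i]\big)+(Wc).\nonumber
\end{align}
By (\ref{ufg}), $[W,L]$ is a sum of products of one coefficient, one $U_{[\beta]}$ with $\beta\in I$, and at most one $U_i$ with $i\ge1$. By (\ref{ufg}) and the Leibniz rule, exchanging two factors only creates products of the same kind and of lower order. We may thus put $U_{[\beta]}$ last or first, as we please:
\begin{equation}\label{comm}
[U_{[\alpha]},L]=\sum_{\beta\in I}H_{\alpha\beta}U_{[\beta]}=\sum_{\beta\in I}U_{[\beta]}\widetilde H_{\beta\alpha}.
\end{equation}
Here each $H_{\alpha\beta}$ and $\widetilde H_{\beta\alpha}$ has the form $g_0+\sum_ig_iU_i$ with matrix coefficients $g_0,g_i$, and they vanish for $\alpha=\emptyset$. The required systems are
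\[
(L'F)_\alpha=LF_\alpha+\sum_\beta H_{\alpha\beta}F_\beta,\qquad
(L''F)_\beta=LF_\beta-\sum_\alpha\widetilde H_{\beta\alpha}F_\alpha .
\]
Thus $D$ takes solutions for $L$ to solutions for $L'$, and $D^\top$ takes solutions for $L''$ to solutions for $L$. Uniqueness gives (\ref{intertwine}).
\end{proof}

The third result involves only the heat semigroup. It is proved in Section \ref{sec:heat}.

\begin{proposition}\label{prop:heat}
There are constants $k\ge0$ and $C$, independent of $t$, such that
\[
\|Q_\tau Df\|_\infty\le C\big(\tau^{-k}\|f\|_\infty+\tau\|Df\|_\infty\big),\qquad\tau\in(0,1],\ f\in C_b^\infty(\R^N).
\]
\end{proposition}

\begin{remark}
Since $Q_\tau U_{[\alpha]}=t^{\|\alpha\|/2}P_{t\tau}V_{[\alpha]}$, the proposition is immediate from the case $m=1$, $j=0$, $p=\infty$ of (\ref{KSbound}), even without its last term. A reader who takes that classical bound for granted, as \cite{CLL} does, may skip Section \ref{sec:heat}.
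\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

A \emph{word} is a finite product of fields $U_{[\alpha]}$, $\alpha\in\cA_1(\ell)$, and multiplications by scalar coefficients that are constant in time. We shall show that for any scalar system and any two words $R,R'$,
\begin{equation}\label{words}
\|R\,S_{0,1}R'f\|_p\le C\|f\|_p,
\end{equation}
where $f$ and $p$ are as in the theorem and $C$ does not depend on $p$. Take $R=U_{[\alpha_1]}\cdots U_{[\alpha_j]}$ and $R'=e^{y_t\cdot h}U_{[\alpha_{j+1}]}\cdots U_{[\alpha_m]}$. In view of (\ref{rhoS}) and $U_{[\alpha]}=t^{\|\alpha\|/2}V_{[\alpha]}$, the bound (\ref{words}) is then exactly (\ref{main}). Steps 1 to 3 apply to systems of any size.

\medskip\noindent\emph{Step 1: one derivative.} Fix $s\in(0,1]$ and $f\in C_b^\infty$, and put
\[
u_r=S_{r,s}f,\qquad\Lambda=\sup_{0\le r<s}(s-r)^k\|Du_r\|_\infty,
\]
with $k$ as in Proposition \ref{prop:heat}. Since $u$ is regular, $\Lambda$ is finite. Let $\delta\in(0,\frac12]$, $r<s$ and $\tau=\delta(s-r)$. By (\ref{intertwine}),
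\[
Du_r=S'_{r,r+\tau}Du_{r+\tau}=Q_\tau Du_{r+\tau}+(S'_{r,r+\tau}-Q_\tau)Du_{r+\tau}.
\]
Apply Proposition \ref{prop:heat} componentwise to the first term and Lemma \ref{lem:FK}(ii) to the second. As $\|u_{r+\tau}\|_\infty\le C\|f\|_\infty$, we get
\[
\|Du_r\|_\infty\le C\tau^{-k}\|f\|_\infty+C\sqrt\tau\,\|Du_{r+\tau}\|_\infty .
\]
Multiply by $(s-r)^k$, and use $s-r\le2(s-r-\tau)$ and $\tau\le\delta$. This gives
\[
\Lambda\le C\delta^{-k}\|f\|_\infty+C2^k\sqrt\delta\,\Lambda ,
\]
with $C$ independent of $\delta$. Choosing $\delta$ with $C2^k\sqrt\delta\le\frac12$, we conclude that
\[
\|DS_{r,s}f\|_\infty\le C(s-r)^{-k}\|f\|_\infty .
\]

\noindent\emph{Step 2: derivatives on the left.} With $q=(r+s)/2$, (\ref{intertwine}) gives
\[
D^{m+1}S_{r,s}=(D^mS'_{r,q})(DS_{q,s}).
\]
By induction on $m$, every system satisfies $\|D^mS_{r,s}f\|_\infty\le C(s-r)^{-mk}\|f\|_\infty$.

\medskip\noindent\emph{Step 3: derivatives on the right.} We prove (\ref{words}) for $p=\infty$. The Leibniz rule lets us move the coefficients in $R$ to the far left and those in $R'$ to the far right, where they act boundedly. So we may assume that both words contain only vector fields. We argue by induction on the length of $R'$, for all systems and all $R$. The empty word is covered by Step 2. If $R'=U_{[\alpha]}R''$, let $F$ have $F_\alpha=f$ and all other components zero. Then $R'f=D^\top R''F$, and (\ref{intertwine}) gives
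\[
R\,S_{0,1}R'f=R\,D^\top S''_{0,1}R''F=\sum_{\beta\in I}\big(R\,U_{[\beta]}S''_{0,1}R''F\big)_\beta .
\]
The induction hypothesis applies to each term.

\medskip\noindent\emph{Step 4: other values of $p$.} Let $L$ be scalar. The formal adjoint of a vector field $W$ is $-W-\operatorname{div}W$. Hence $\widehat L_s=L_{1-s}^*$ is a system for the vector fields $-V_0,V_1,\dots,V_{d_1}$. Their brackets agree with the original ones up to sign. They therefore satisfy the UFG condition and define the same words, and Step 3 applies to the propagator $\widehat S$ of $\widehat L$.

For $f,\psi\in C_0^\infty$ let $u_s=S_{s,1}f$ and $v_s=\widehat S_{1-s,1}\psi$, so that $\partial_su=-L_su$ and $\partial_sv=L_s^*v$. Lemma \ref{lem:FK}(iii) allows us to integrate by parts, and shows that $\int u_sv_s\,dx$ is constant in $s$. That is, $\int\psi\,S_{0,1}f\,dx=\int f\,\widehat S_{0,1}\psi\,dx$. The adjoint of a word is a sum of words, so Step 3 yields
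\[
\Big|\int\psi\,R\,S_{0,1}R'f\,dx\Big|=\Big|\int f\,(R')^*\widehat S_{0,1}R^*\psi\,dx\Big|\le C\|f\|_1\|\psi\|_\infty .
\]
This is (\ref{words}) for $p=1$. The operator $RS_{0,1}R'$ thus extends continuously to $L^1$. The extension obeys the supremum bound on $L^1\cap L^\infty$, because every function in that space is an $L^1$ limit of test functions with no larger supremum norm. Riesz-Thorin interpolation now gives (\ref{words}) for all $p\in[1,\infty]$, with one constant.\ \rule{0.5em}{0.5em}

\section{Proof of Proposition \ref{prop:heat}: regularity of the heat semigroup via induction on brackets}\label{sec:heat}

\subsection{Two energy estimates}

Given $\tau\in(0,1]$, $x\in\R^N$ and a scalar $f\in C_b^\infty$, write
\[
u_s=Q_{\tau-s}f\quad(0\le s\le\tau),\qquad E_0=\big(Q_\tau|f|^2(x)\big)^{1/2},\qquad E_1=\big(Q_\tau|Df|^2(x)\big)^{1/2}.
\]
Functions are evaluated at $x$ unless we say otherwise, and we use $|Q_sw|^2\le Q_s|w|^2$ without comment. If $w$ and $\partial_sw$ are regular, It\^o's formula gives $\frac d{ds}Q_sw_s=Q_s(\partial_s+G)w_s$. Let $R$ be $D$ or one of its components. Since $(\partial_s+G)Ru_s=[G,R]u_s$, we obtain
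\begin{align}
\frac d{ds}Q_sRu_s&=Q_s[G,R]u_s,\label{ito1}\\
\frac d{ds}Q_s|Ru_s|^2&=Q_s\Big(\sum_i|U_iRu_s|^2+2Ru_s\cdot[G,R]u_s\Big).\label{ito2}
\end{align}

\begin{lemma}\label{lem:energy}
We have
\begin{align*}
\sup_{s\le\tau}Q_s|u_s|^2+\int_0^\tau Q_s\Big(\sum_i|U_iu_s|^2\Big)ds&\le2E_0^2,\\
\sup_{s\le\tau}Q_s|Du_s|^2+\int_0^\tau Q_s\Big(\sum_i|DU_iu_s|^2+|[G,D]u_s|^2\Big)ds&\le CE_1^2 .
\end{align*}
\end{lemma}

\begin{proof}
For the first bound, integrate (\ref{ito2}) with $R=\Id$. For the second, (\ref{ufg}) and (\ref{comm}) with $L=G$ give
\begin{equation}\label{pointwise}
\sum_i|DU_iu_s|^2+|[G,D]u_s|^2\le C\Big(|Du_s|^2+\sum_i|U_iDu_s|^2\Big)\quad\text{on }\R^N.
\end{equation}
By Young's inequality, (\ref{ito2}) with $R=D$ therefore implies
\[
\frac d{ds}Q_s|Du_s|^2\ge\frac12\sum_iQ_s|U_iDu_s|^2-C\,Q_s|Du_s|^2 .
\]
Multiply by $e^{Cs}$ and integrate up to time $\tau$. This bounds both $\sup_sQ_s|Du_s|^2$ and $\sum_i\int_0^\tau Q_s|U_iDu_s|^2ds$ by $CE_1^2$. Now use (\ref{pointwise}) again.
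\end{proof}

\subsection{The induction}

Call a quantity depending on $(\tau,x,f)$ \emph{small} if there are constants $k\ge0$ and $C$, independent of $t$, such that its absolute value is at most
\[
C(\eps^{-k}E_0+\eps E_1)\qquad\text{for all }0<\eps\le\tau\le1,\ x\in\R^N,\ f\in C_b^\infty .
\]
Linear combinations of small quantities are small. Call a vector field $W$ \emph{good} if $WQ_\tau f(x)$ and $Q_\tau Wf(x)$ are both small. For a differential operator $R$ put
\[
\langle R\rangle=\int_JQ_sRu_s\,ds,\qquad J=[\tau/3,2\tau/3].
\]
In the next two lemmas $W=U_{[\alpha]}$ for some $\alpha\in\cA_1(\ell)$.

\begin{lemma}\label{lem:average}
If $\langle W\rangle$ is small, then $W$ is good.
\end{lemma}

\begin{proof}
The function $s\mapsto Q_sWu_s$ equals $WQ_\tau f$ at $s=0$ and $Q_\tau Wf$ at $s=\tau$. Its mean over $J$ is $3\langle W\rangle/\tau$. By (\ref{ito1}), the Cauchy-Schwarz inequality and Lemma \ref{lem:energy}, its oscillation on $[0,\tau]$ is at most $C\sqrt\tau E_1$. Using the hypothesis with $\eps=\tau^2$, we find
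\begin{equation}\label{short}
|WQ_\tau f|^2+|Q_\tau Wf|^2\le C\big(\tau^{-4k-2}Q_\tau|f|^2+\tau\,Q_\tau|Df|^2\big)\quad\text{on }\R^N,
\end{equation}
for all $\tau$ and $f$. Now let $0<\eps\le\tau$ and $r=\eps^2$. We have
\[
WQ_\tau f=WQ_ru_r,\qquad|Q_\tau Wf|^2\le Q_{\tau-r}|Q_rWf|^2 .
\]
Apply (\ref{short}) at time $r$, to $u_r$ in the first case and to $f$ in the second. By Lemma \ref{lem:energy} and the semigroup property respectively, $|WQ_\tau f|^2$ and $|Q_\tau Wf|^2$ are at most $C(r^{-4k-2}E_0^2+rE_1^2)$. So $W$ is good.
\end{proof}

\begin{lemma}\label{lem:step}
If $W$ is good, then $\langle WU_i\rangle$, $\langle[G,W]\rangle$ and $\langle U_iW\rangle$ are small for $1\le i\le d_1$.
\end{lemma}

\begin{proof}
Let $0<\eps\le\tau$. Every $s\in J$ is at least $\eps^2/3$, so we may use the hypothesis at time $s$ with $\eps^2/3$ in place of $\eps$. Thus, for $s\in J$ and $\psi\in C_b^\infty$,
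\begin{equation}\label{hyp}
|WQ_s\psi|^2+|Q_sW\psi|^2\le C\big(\eps^{-4k}Q_s|\psi|^2+\eps^4Q_s|D\psi|^2\big)\quad\text{on }\R^N .
\end{equation}
Put $\eta=\eps^{-2k}E_0+\eps^2E_1$.

First take $\psi=U_iu_s$ in (\ref{hyp}) and integrate over $J$. By Lemma \ref{lem:energy},
\[
|\langle WU_i\rangle|^2\le\int_J|Q_sWU_iu_s|^2ds\le C\eta^2 .
\]
Next use (\ref{hyp}) with $\psi=f$ at time $\tau-s\in J$, and apply $Q_s$ to both sides. This gives
\begin{equation}\label{Wu}
Q_s|Wu_s|^2\le C\eta^2,\qquad s\in J.
\end{equation}
By (\ref{ito1}), $\langle[G,W]\rangle$ is the increment of $Q_sWu_s$ over $J$. Hence $|\langle[G,W]\rangle|\le C\eta$.

Finally integrate (\ref{ito2}) over $J$ with $R=W$. By (\ref{Wu}), the Cauchy-Schwarz inequality and Lemma \ref{lem:energy},
\begin{align*}
|\langle U_iW\rangle|^2\le\int_JQ_s|U_iWu_s|^2ds
&\le C\eta^2+2\int_JQ_s\big(|Wu_s|\,|[G,W]u_s|\big)ds\\
&\le C(\eta^2+\eta E_1).
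\end{align*}
All three quantities are therefore bounded by a constant times
\[
\eta+\sqrt{\eta E_1}\le2\eta/\eps+\eps E_1\le3(\eps^{-2k-1}E_0+\eps E_1),
\]
and so they are small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heat}]
We show by induction on the degree that $U_{[\alpha]}$ is good for every $\alpha\in\cA_1(\ell)$. By Lemma \ref{lem:average} it is enough to check that $\langle U_{[\alpha]}\rangle$ is small. In degree one, Lemma \ref{lem:energy} gives $|\langle U_i\rangle|^2\le2E_0^2$.

Let $\|\alpha\|\ge2$. Since $U_{[(0,0)]}=0$ and $U_{[(0,i)]}=-U_{[(i,0)]}$, we may suppose that deleting the last entry of $\alpha$ leaves some $\beta\in\cA_1(\ell)$. Then $W=U_{[\beta]}$ is good. If $\alpha=\beta\ast i$ with $i\ge1$, then
\[
\langle U_{[\alpha]}\rangle=\langle WU_i\rangle-\langle U_iW\rangle .
\]
If $\alpha=\beta\ast0$, the fields $W_i=U_{[\beta\ast i]}$, $i\ge1$, have degree $\|\alpha\|-1$ and so are good. By (\ref{WG}),
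\[
\langle U_{[\alpha]}\rangle=-\langle[G,W]\rangle-\frac12\sum_i\big(\langle W_iU_i\rangle+\langle U_iW_i\rangle\big).
\]
In both cases every term on the right is small by Lemma \ref{lem:step}. This completes the induction.

Thus every component of $Q_\tau Df(x)$ is small, the component $Q_\tau f(x)$ being bounded by $E_0$. Take $\eps=\tau$, and note that $E_0\le\|f\|_\infty$ and $E_1\le\|Df\|_\infty$.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem:FK}}

We use the classical theorem on differentiating stochastic equations with respect to a parameter (see \cite[Chapter 2]{Kr}). In our setting it says that $\xi_s$ and $M_s$ are smooth in $x$, with derivatives continuous in $(r,s,x)$, in the sense of convergence of all moments, and that the derivatives solve the formally differentiated equations. These equations are linear with bounded coefficients, and their forcing terms are bounded by polynomials in $M$ and the derivatives already constructed. So $M_s$ and all $x$-derivatives of $\xi_s$ and $M_s$ have moments of every order that are bounded in $(r,s,x)$. It follows that $u_r=S_{r,s}f$ is regular.

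For (ii), the It\^o isometry and Gronwall's lemma give $\E|M_s|^2\le C$, and then $\E|M_s-\Id|^2\le C(s-r)$. Here $C$ depends only on the dimensions and the suprema of $b_i$ and $c$. It remains to note that $S_{r,s}f(x)-Q_{s-r}f(x)=\E[(M_s-\Id)f(\xi_s)]$.

For (i), let $w$ and its time derivative be regular. It\^o's formula for $M_qw_q(\xi_q)$ gives
\begin{equation}\label{dynkin}
S_{r,s}w_s-w_r=\int_r^sS_{r,q}(\partial_q+L_q)w_q\,dq,
\end{equation}
which proves uniqueness. The identity $S_{r,s}=S_{r,q}S_{q,s}$ follows from the Markov property of $\xi$ and the linearity of the equation for $M$. Now let $r<r'\le s$ and apply (\ref{dynkin}) on $[r,r']$ to the time independent function $u_{r'}$. We get
\[
u_r-u_{r'}=\int_r^{r'}S_{r,q}L_qu_{r'}\,dq .
\]
Divide by $r'-r$ and let the interval shrink to a point. By continuity of the integrand, $\partial_ru=-L_ru$.

For (iii), each space derivative of $u_r$ at $x$ is the expectation of a random variable that has uniformly bounded second moment and vanishes unless $\xi_s\in\operatorname{supp}f$. The vector fields are $C_b^\infty$, so $\xi_s-x$ has uniformly bounded moments of all orders. The probability of that event therefore decays faster than any power of $|x|$, and the Cauchy-Schwarz inequality finishes the proof.\ \rule{0.5em}{0.5em}

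\end{document}
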